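\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wh}{\widehat}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The bilinear H\"ormander multiplier theorem]
{The bilinear H\"ormander multiplier theorem: the complete range via a maximal estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Grafakos and Nguyen which determines, up to its
boundary, the range of $L^{p_1}\times L^{p_2}\to L^p$ estimates for bilinear multipliers
satisfying H\"ormander's condition in $L^r_s(\R^{2n})$, $2\le r<\infty$, $rs>2n$.
All the positive results follow from one maximal estimate, and all the necessary conditions
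from one example. Only textbook tools are used: there are no wavelets, no Hardy spaces, no
multilinear interpolation, and no appeal to an earlier bilinear multiplier theorem.
The proof applies equally to $m$-linear operators.
\end{abstract}

\maketitle

\section{Introduction}

A bounded function $\sigma$ on $\R^n$ acts on Schwartz functions by
$f\mapsto(\sigma\wh f\,)^\vee$, where $\wh f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$.
Its smoothness is commonly measured in the Sobolev norm
$\|F\|_{L^r_s}=\|(I-\Delta)^{s/2}F\|_{L^r}$. If the dyadic pieces of $\sigma$, rescaled to the
unit annulus, form a bounded set in $L^r_s$, and $rs>n$, then this operator is bounded on $L^p$
for $1<p<\infty$ with $|\frac1p-\frac12|<\frac sn$. This form of H\"ormander's theorem \cite{Ho}
goes back to Calder\'on and Torchinsky \cite{CT}; see \cite{GHHN} for the precise statement and
its sharpness.

The corresponding question for the bilinear operators
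\[
T_\sigma(f_1,f_2)(x)=\int_{\R^{2n}}\sigma(\xi_1,\xi_2)\wh{f_1}(\xi_1)\wh{f_2}(\xi_2)
e^{2\pi ix\cdot(\xi_1+\xi_2)}\,d\xi_1d\xi_2
\]
was taken up by Tomita \cite{To}, Grafakos and Si \cite{GS}, and Miyachi and Tomita \cite{MT}.
Let $\wh\Psi$ be a smooth function on $\R^{2n}$, supported where $1/2\le|(\xi_1,\xi_2)|\le2$,
whose dilates $\wh\Psi(2^{-j}\cdot)$, $j\in\Z$, add up to $1$ away from the origin. Put
\[
A(\sigma)=\sup_{j\in\Z}\big\|\sigma(2^j\cdot)\wh\Psi\big\|_{L^r_s(\R^{2n})}.
\]
The purpose of this paper is to give a direct proof of the following result.

\begin{thm}[Grafakos and Nguyen \cite{GN}]\label{main}
Fix $2\le r<\infty$, $s>2n/r$ and $1<p_1,p_2\le\infty$ with $1/p=1/p_1+1/p_2>0$. Consider the
inequality
\begin{equation}\label{bound}
\|T_\sigma(f_1,f_2)\|_{L^p}\le C\,A(\sigma)\,\|f_1\|_{L^{p_1}}\|f_2\|_{L^{p_2}},
\qquad f_1,f_2\in C_0^\infty(\R^n),
\end{equation}
with $C$ independent of $\sigma$, $f_1$ and $f_2$.

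\noindent\textup{(a)} For $n/2<s\le n$, it is true whenever
\[
\frac1{p_1}<\frac sn,\qquad\frac1{p_2}<\frac sn,\qquad 1-\frac sn<\frac1p<\frac sn+\frac12,
\]
and it can be true only if these conditions hold with $\le$ in place of $<$.

\noindent\textup{(b)} For $n<s\le3n/2$, it is true whenever $\frac1p<\frac sn+\frac12$, and it
can be true only if $\frac1p\le\frac sn+\frac12$.

\noindent\textup{(c)} For $s>3n/2$, it is true without further restriction.
\end{thm}

The proof in \cite{GN} rests on two substantial theorems: the $L^2\times L^2\to L^1$ estimate
that Grafakos, He and Honz\'\i k \cite{GHH} obtained with wavelets, and the estimates of Miyachi
and Tomita \cite{MT}. These are joined by a complex interpolation theorem in which the symbol
varies, followed by duality and real interpolation. The necessary conditions are taken from
\cite{GHH}. The later works \cite{LHH,CHLPZ} treat $r\le2$, which in the bilinear case forces
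$s>n$, so they do not reach part (a).

We use none of these results. The three cases are governed by the single number
\begin{equation}\label{kappa}
\kappa=\Big(\frac12-\frac1{p_1}\Big)_++\Big(\frac12-\frac1{p_2}\Big)_+
+\Big(\frac1p-\frac12\Big)_+ ,
\end{equation}
and we show that \eqref{bound} holds if $s>n\kappa$ and fails if $s<n\kappa$. At one scale the
required estimate is a consequence of the inequalities of H\"older, Young and Hausdorff--Young
(Lemma~\ref{local}). For instance, a symbol in $L^4$ maps $L^2\times L^2$ to $L^2$, and passing
from $L^2$ to $L^1$ on a cube of side $2^k$ costs $2^{kn/2}$. This accounts for the threshold
$n/2$. Summation over the scales gives a maximal estimate (Theorem~\ref{maximal}), which covers
all exponents at once, including $p\le1$ and $p_1$ or $p_2$ infinite.

The individual steps have precedents. Square functions over cubes adapted to the dyadic pieces
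of the kernel are used in \cite{LHH,CHLPZ}. Kato, Miyachi and Tomita \cite{KMT} combined spatial
localization with a trilinear convolution inequality for symbols of type $S_{0,0}$; see also
\cite{MST} for $L^2\times L^2\to L^1$ bounds under mixed-norm conditions. The H\"older--Young
computation of Lemma~\ref{local}, with $L^2$ norms, is used by Cen \cite{Cen} for rough singular
integrals. Closest in design is the sparse bound of Cao, Du and Yabuta \cite{CDY} for bilinear
pseudodifferential operators with smooth symbols. There, too, two of the three functions are
localized to annuli, and the scales are summed by local square function estimates and a stopping
time. Lemma~\ref{sum} is a dyadic form of the classical argument in \cite{FS72,CMS,FJ}.
Estimates such as Theorem~\ref{maximal} are equivalent to sparse form bounds, and the passage
from them to $p\le1$ is known; see \cite{CDO,LN}. Our example uses oscillating symbols in the
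tradition of Hirschman \cite{Hi} where \cite{GHH} uses random signs. What we add is the
observation that Lemmas~\ref{decomp} and~\ref{local} make these devices sufficient for the whole
of Theorem~\ref{main}.

\section{Preliminary material for the maximal estimate}

Throughout, $2\le r<\infty$, $s>2n/r$ and $\xi_3=-\xi_1-\xi_2$. Implicit constants may depend on
$n$, the exponents and the fixed auxiliary functions, but never on $j$, $k$ or $\sigma$. We write
\[
\Lambda_\mu(g_1,g_2,g_3)=\int_{\R^{2n}}\mu(\xi_1,\xi_2)\prod_{l=1}^3\wh{g_l}(\xi_l)\,d\xi_1d\xi_2
=\int_{\R^n}T_\mu(g_1,g_2)\,g_3\,dx .
\]
Cubes have sides parallel to the axes, and $\cD_\nu$ is the set of dyadic cubes of side $2^\nu$.
We set
\[
\av g_{u,Q}=\Big(\frac1{|Q|}\int_Q|g|^u\Big)^{1/u},\qquad M_ug(x)=\sup_{Q\ni x}\av g_{u,Q}.
\]

Fix an even function $\phi\ge0$ in $C_0^\infty(\R^n)$, supported in $\{|x|\le1/20\}$, with
integral $1$. Let $\psi=-\Delta\phi$ and $\psi_j=2^{jn}\psi(2^j\cdot)$. Then
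$\wh\phi(\xi)=\int\phi(x)\cos(2\pi x\cdot\xi)\,dx$ is positive for $|\xi|\le4$, and
$\wh\psi(\xi)=4\pi^2|\xi|^2\wh\phi(\xi)$ is positive for $0<|\xi|\le4$. Define
\[
\Phi=\wh\phi(\xi_1)\wh\phi(\xi_2)\wh\phi(\xi_3),\qquad
\Theta=\wh\psi(\xi_2)\wh\psi(\xi_3)+\wh\psi(\xi_1)\wh\psi(\xi_3)+\wh\psi(\xi_1)\wh\psi(\xi_2).
\]

Besides the inequalities of H\"older and Hausdorff--Young, we use the following standard facts;
see \cite{Gr} for (i) and (ii), and \cite{Tr} for (iii).
\begin{enumerate}
\item[(i)] Young's inequality: if $H_l\ge0$, $1\le b_l\le\infty$ and $\sum_{l=1}^31/b_l=2$, then
\[
\int_{\R^{2n}}H_1(\xi_1)H_2(\xi_2)H_3(\xi_3)\,d\xi_1d\xi_2\le\prod_{l=1}^3\|H_l\|_{L^{b_l}}.
\]
\item[(ii)] $M_u$ is bounded on $L^t$ for $1\le u<t\le\infty$. For $1\le u<t\le2$, so is
\[
S_ug=\Big(\sum_{j\in\Z}\big[M_u(\psi_j*g)\big]^2\Big)^{1/2}.
\]
The latter is the Fefferman--Stein inequality \cite{FS71} in $L^{t/u}(\ell^{2/u})$ followed by
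the Littlewood--Paley inequality, which applies because $\int\psi=0$.
\item[(iii)] $L^r_s(\R^{2n})$ embeds in $L^\infty$, so that
$\|\sigma\|_{L^\infty}\lesssim A(\sigma)$. Multiplication by a function in $C_0^\infty$ is bounded
on $L^r_s$. For $N>s$ one has $\|F\|_{L^r_s}\lesssim\|F\|_{L^r}^{1-s/N}\|F\|_{L^r_N}^{s/N}$.
\end{enumerate}

We need three lemmas. The first decomposes the symbol, the second estimates one piece, and the
third adds up the pieces.

\begin{lem}\label{decomp}
Let $A(\sigma)<\infty$. For every $j\in\Z$ we can write
\[
\sigma(2^j\cdot)\wh\Psi=\sum_{k\ge0}\tau_{j,k}\,\Phi\,\Theta,
\]
with convergence in $L^r(\R^{2n})$, where $\tau_{j,k}^\vee$ is supported in
$\{|y|\le2^{k-1}\}$ and $\|\tau_{j,k}\|_{L^r}\lesssim2^{-ks}A(\sigma)$.
\end{lem}

\begin{proof}
On the support of $\wh\Psi$, the vectors $\xi_1,\xi_2,\xi_3$ have length less than $3$. They add
up to zero and do not all vanish, so at least two are nonzero. Hence $\Phi\Theta>0$ there, and
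some $\rho\in C_0^\infty(\R^{2n})$ equals $1/(\Phi\Theta)$ on that support. Put
$\tau_j=\rho\,\sigma(2^j\cdot)\wh\Psi$. Then $\sigma(2^j\cdot)\wh\Psi=\tau_j\Phi\Theta$, and
$\|\tau_j\|_{L^r_s}\lesssim A(\sigma)$ by (iii).

Choose $\eta_0\in C_0^\infty(\R^{2n})$ supported in $\{|y|\le1/2\}$ and equal to $1$ near $0$.
Let $\eta_k=\eta_0(2^{-k}\cdot)-\eta_0(2^{1-k}\cdot)$ for $k\ge1$, and
$\tau_{j,k}=\wh{\eta_k}*\tau_j$. The support condition is clear. The partial sums of
$\sum_k\wh{\eta_k}$ form an approximate identity, so $\sum_k\tau_{j,k}=\tau_j$ in $L^r$. Finally,
\[
\tau_{j,k}=\wh{w_k}*(I-\Delta)^{s/2}\tau_j,\qquad w_k(y)=\eta_k(y)(1+4\pi^2|y|^2)^{-s/2}.
\]
The functions $2^{ks}w_k(2^k\cdot)$ form a bounded subset of $C_0^\infty$. Therefore
$\|\wh{w_k}\|_{L^1}\lesssim2^{-ks}$, which gives the norm bound.
\end{proof}

\begin{lem}\label{local}
Let $1<u_1,u_2,u_3\le2$, and assume that $\gamma=\sum_{l=1}^31/u_l-1$ satisfies $\gamma\ge2/r$.
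Let $k\ge0$, and let $\tau\in L^r(\R^{2n})$ with $\tau^\vee$ supported in $\{|y|\le2^{k-1}\}$.
Put $\mu=(\tau\Phi)(2^{-j}\cdot)$, where $j\in\Z$. Then, for bounded compactly supported
$g_1,g_2,g_3$,
\[
|\Lambda_\mu(g_1,g_2,g_3)|\lesssim2^{kn\gamma}\|\tau\|_{L^r}
\sum_{Q\in\cD_{k-j}}|Q|\prod_{l=1}^3\av{g_l}_{u_l,3Q}.
\]
\end{lem}

\begin{proof}
By dilation we may take $j=0$. Each $r'/u_l'$ is at most $1$, since $r'\le2\le u_l'$, and
\[
\sum_{l=1}^3\frac{r'}{u_l'}=r'(2-\gamma)\le r'\Big(2-\frac2r\Big)=2 .
\]
So there are numbers $1/b_l\in[r'/u_l',1]$ with sum $2$. Apply H\"older's inequality, and then
(i) with $H_l=|\wh\phi\,\wh{g_l}|^{r'}$. This gives
\begin{equation}\label{global}
|\Lambda_\mu(g_1,g_2,g_3)|
\le\|\tau\|_{L^r}\prod_{l=1}^3\big\|\wh\phi\,\wh{g_l}\big\|_{L^{r'b_l}}
\lesssim\|\tau\|_{L^r}\prod_{l=1}^3\big\|\wh{g_l}\big\|_{L^{u_l'}}
\le\|\tau\|_{L^r}\prod_{l=1}^3\|g_l\|_{L^{u_l}} .
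\end{equation}
The middle step is H\"older's inequality, using that $r'b_l\le u_l'$ and that $\wh\phi$ is a
Schwartz function. The last step is the Hausdorff--Young inequality.

The function $\Phi^\vee(y_1,y_2)=\int\phi(y_1+z)\phi(y_2+z)\phi(z)\,dz$ is supported where
$|y_1|,|y_2|\le1/10$. Thus the kernel $\mu^\vee=\tau^\vee*\Phi^\vee$ is supported where
$|y_1|,|y_2|<2^k$. Since
$T_\mu(g_1,g_2)(x)=\int\mu^\vee(y_1,y_2)g_1(x-y_1)g_2(x-y_2)\,dy_1dy_2$, it follows that
\[
\Lambda_\mu(g_1,g_2,g_3)=\sum_{Q\in\cD_k}\Lambda_\mu(g_1\chi_{3Q},g_2\chi_{3Q},g_3\chi_Q).
\]
By \eqref{global}, each term is at most a constant times
$\|\tau\|_{L^r}|Q|^{1+\gamma}\prod_l\av{g_l}_{u_l,3Q}$. As $|Q|^\gamma=2^{kn\gamma}$, the lemma
follows.
\end{proof}

\begin{lem}\label{sum}
Let $0<t<\infty$, let $W\ge0$ be measurable, and let $\lambda_Q\ge0$ be numbers indexed by the
dyadic cubes. Put $F_Q=\sum_{P\subseteq Q}\lambda_P\chi_P$. If
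$\|F_Q\|_{L^t}\le|Q|^{1/t}\inf_QW$ for every dyadic cube $Q$, then
\[
\sum_Q\lambda_Q|Q|\le2^{1+1/t}\int_{\R^n}W\,dx .
\]
\end{lem}

\begin{proof}
We may assume that only finitely many $\lambda_Q$ are nonzero. By Chebyshev's inequality, the set
$E_Q=\{x\in Q:F_Q(x)\le2^{1/t}W(x)\}$ has measure at least $|Q|/2$. Hence
\[
\sum_P\lambda_P|P|\le2\int_{\R^n}\sum_P\lambda_P\chi_{E_P}(x)\,dx .
\]
For a given $x$, the cubes that contribute to the integrand are nested. If there are any, let $Q$
be the largest. Then the integrand is at most $F_Q(x)$, and $F_Q(x)\le2^{1/t}W(x)$ because
$x\in E_Q$.
\end{proof}

\section{A trilinear maximal estimate}

All the positive assertions of Theorem~\ref{main} will be deduced from the next inequality.

\begin{thm}\label{maximal}
Let $1<t_1,t_2,t_3\le2$ satisfy $\sum_{l=1}^31/t_l-1<s/n$. Let $f_1,f_2\in C_0^\infty(\R^n)$, and
let $f_3$ be bounded and compactly supported. Then
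\[
|\Lambda_\sigma(f_1,f_2,f_3)|\lesssim A(\sigma)\int_{\R^n}\cM(x)\,dx,
\qquad\text{where}\quad\cM(x)=\sup_{Q\ni x}\prod_{l=1}^3\av{f_l}_{t_l,Q}.
\]
\end{thm}

\begin{proof}
Both $2/r$ and $\sum_l1/t_l-1$ are smaller than $\min(2,s/n)$. We can therefore choose
$u_l\in(1,t_l)$ so that $\gamma=\sum_l1/u_l-1$ satisfies $2/r\le\gamma<s/n$.

Take $\tau_{j,k}$ from Lemma~\ref{decomp} and put $\mu_{j,k}=(\tau_{j,k}\Phi)(2^{-j}\cdot)$. Since
$\sigma$ is bounded and $\prod_l\wh{f_l}(\xi_l)$ belongs to $L^1\cap L^\infty(\R^{2n})$, we may
expand first in $j$ and then in $k$:
\begin{align*}
\Lambda_\sigma(f_1,f_2,f_3)=\sum_{j\in\Z}\sum_{k\ge0}\Big[
&\Lambda_{\mu_{j,k}}(f_1,\psi_j*f_2,\psi_j*f_3)+\Lambda_{\mu_{j,k}}(\psi_j*f_1,f_2,\psi_j*f_3)\\
&+\Lambda_{\mu_{j,k}}(\psi_j*f_1,\psi_j*f_2,f_3)\Big].
\end{align*}
The bound in Lemma~\ref{local} treats the three functions alike, so it is enough to consider the
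first term. Fix $k$, and for $j\in\Z$ and $Q\in\cD_{k-j}$ define
\[
\lambda_Q=\av{f_1}_{u_1,3Q}\,\av{\psi_j*f_2}_{u_2,3Q}\,\av{\psi_j*f_3}_{u_3,3Q}.
\]
This assigns one number to each dyadic cube. Lemmas~\ref{decomp} and~\ref{local} give
\begin{equation}\label{fixedk}
\sum_{j\in\Z}|\Lambda_{\mu_{j,k}}(f_1,\psi_j*f_2,\psi_j*f_3)|
\lesssim A(\sigma)\,2^{-k(s-n\gamma)}\sum_Q\lambda_Q|Q| .
\end{equation}

We now check the hypothesis of Lemma~\ref{sum}. Fix a dyadic cube $Q$ and let $g_l=f_l\chi_{5Q}$.
If $P\subseteq Q$ and $P\in\cD_{k-j}$, then $\psi_j$ is supported in $\{|x|<2^{k-j}\}$ and
$5P\subseteq5Q$. So $\lambda_P$ does not change when each $f_l$ is replaced by $g_l$. Every point
lies in exactly one dyadic cube of each size, and the Cauchy--Schwarz inequality yields
\[
\sum_{P\subseteq Q}\lambda_P\chi_P
\le M_{u_1}g_1\sum_{j\in\Z}M_{u_2}(\psi_j*g_2)\,M_{u_3}(\psi_j*g_3)
\le M_{u_1}g_1\cdot S_{u_2}g_2\cdot S_{u_3}g_3 .
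\]
With $1/t=\sum_l1/t_l$, H\"older's inequality and (ii) show that
\[
\Big\|\sum_{P\subseteq Q}\lambda_P\chi_P\Big\|_{L^t}\lesssim\prod_{l=1}^3\|g_l\|_{L^{t_l}}
=|5Q|^{1/t}\prod_{l=1}^3\av{f_l}_{t_l,5Q}\lesssim|Q|^{1/t}\inf_Q\cM .
\]
Lemma~\ref{sum} now gives $\sum_Q\lambda_Q|Q|\lesssim\int\cM$, uniformly in $k$. Since
$s>n\gamma$, we can sum \eqref{fixedk} over $k\ge0$.
\end{proof}

\section{The proof of the main result via the maximal estimate}

\begin{proof}[Proof of Theorem~\ref{main}]
A sum of positive parts equals the largest sum over a subset of the terms. Applied to
\eqref{kappa}, this gives
\[
\kappa=\max\Big\{\frac12,\ \frac1{p_1},\ \frac1{p_2},\ 1-\frac1p,\ \frac1p-\frac12\Big\}.
\]
The first four entries are less than $1$, and the last is less than $3/2$. So the hypotheses of
each of (a), (b), (c) imply $\kappa<s/n$, while $\kappa\le s/n$ implies the necessary conditions
in (a) and (b). It remains to prove that \eqref{bound} holds when $\kappa<s/n$, and that it
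forces $\kappa\le s/n$.

\medskip
\noindent\textbf{Sufficiency.} Suppose that $\kappa<s/n$, and normalize $A(\sigma)=1$. Let
$p_3=p'$ if $p>1$, and $p_3=\infty$ if $p\le1$. In both cases
\[
\sum_{l=1}^3\max\Big(\frac1{p_l},\frac12\Big)-1=\kappa .
\]
Hence Theorem~\ref{maximal} applies with some exponents $1<t_l<\min(p_l,2)$. We may assume that
neither $f_1$ nor $f_2$ vanishes identically. Write $T=T_\sigma(f_1,f_2)$ and
$W=M_{t_1}f_1\cdot M_{t_2}f_2$. By H\"older's inequality and (ii),
$\|W\|_{L^p}\lesssim\|f_1\|_{L^{p_1}}\|f_2\|_{L^{p_2}}$. It is therefore enough to show that
$\|T\|_{L^p}\lesssim\|W\|_{L^p}$.

\emph{Case I: $p>1$.} Since $\cM\le W\cdot M_{t_3}f_3$ and $t_3<p'$, we have
$|\int Tf_3|\lesssim\|W\|_{L^p}\|f_3\|_{L^{p'}}$ for all bounded compactly supported $f_3$. The
claim follows by duality.

\emph{Case II: $p\le1$.} The function $W$ is bounded, and it has a positive lower bound on each
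bounded set. For a ball $B$, choose $f_3$ with $|f_3|\le W^{p-1}\chi_B$ and
$Tf_3=|T|W^{p-1}\chi_B$. Let $Q$ be any cube and $w=\inf_QW$. Then
$\av{f_1}_{t_1,Q}\av{f_2}_{t_2,Q}\le w$, and $\av{f_3}_{t_3,Q}\le w^{p-1}$ because $p\le1$.
Consequently $\cM\le W^p$. Applying Theorem~\ref{maximal} and letting $B$ increase to $\R^n$, we
obtain
\[
\int_{\R^n}|T|\,W^{p-1}\,dx\lesssim\int_{\R^n}W^p\,dx .
\]
Considering $|T|\le W$ and $|T|>W$ separately shows that $|T|^p\le W^p+|T|W^{p-1}$. The claim
follows by integration.

\medskip
\noindent\textbf{Necessity.} Suppose that \eqref{bound} holds. By approximation and Fatou's lemma
it extends to Schwartz functions $f_1,f_2$.

For real $R$, let $U_R$ be the linear multiplier with symbol $e^{-i\pi R|\xi|^2}$. It is unitary
on $L^2$, and for $R\ne0$ its kernel has constant modulus $|R|^{-n/2}$. If $g\ne0$ is a Schwartz
function, then $\|U_Rg\|_{L^2}=\|g\|_{L^2}$ and $\|U_Rg\|_{L^\infty}\le|R|^{-n/2}\|g\|_{L^1}$. By
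H\"older's inequality, with constants depending on $g$,
\begin{equation}\label{disp}
\begin{aligned}
\|U_Rg\|_{L^q}&\lesssim|R|^{n(1/q-1/2)}&&\text{if }2\le q\le\infty,\\
\|U_Rg\|_{L^q}&\gtrsim|R|^{n(1/q-1/2)}&&\text{if }0<q\le2 .
\end{aligned}
\end{equation}

Fix $h\ne0$ with $\wh h\in C_0^\infty(\R^n\setminus\{0\})$, and fix
$\zeta\in C_0^\infty(\R^{2n}\setminus\{0\})$ equal to $1$ on $\supp\wh h\times\supp\wh h$. Let
$R\ge1$. For $l=1,2,3$, put $R_l=R$ if the $l$th term of \eqref{kappa} is positive, and $R_l=0$
otherwise. Define
\[
\sigma(\xi_1,\xi_2)=\zeta(\xi_1,\xi_2)\prod_{l=1}^3e^{-i\pi R_l|\xi_l|^2},\qquad
f_1=U_{-R_1}h,\qquad f_2=U_{-R_2}h .
\]
Then $T_\sigma(f_1,f_2)=U_{R_3}(h^2)$. The symbol is supported in a fixed compact subset of
$\R^{2n}\setminus\{0\}$, and its derivatives of order $N$ are $O(R^N)$. So the last inequality in
(iii), with an even integer $N>s$, gives $A(\sigma)\lesssim R^s$. From \eqref{bound} and
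\eqref{disp} we get
\[
R^{n(1/p-1/2)_+}\lesssim R^s\,R^{-n(1/2-1/p_1)_+}\,R^{-n(1/2-1/p_2)_+}.
\]
Letting $R\to\infty$ gives $n\kappa\le s$.
\end{proof}

\section{An extension}

The argument does not depend on the number of functions. For a symbol $\sigma$ on $\R^{mn}$,
define $T_\sigma(f_1,\dots,f_m)$ and $A(\sigma)$ as in the introduction, with $\R^{mn}$ in place
of $\R^{2n}$.

\begin{thm}\label{multi}
Let $m\ge2$, $2\le r<\infty$, $s>mn/r$ and $1<p_1,\dots,p_m\le\infty$, with
$1/p=\sum_{l=1}^m1/p_l>0$. Put
\[
\kappa=\sum_{l=1}^m\Big(\frac12-\frac1{p_l}\Big)_++\Big(\frac1p-\frac12\Big)_+ .
\]
The estimate $\|T_\sigma(f_1,\dots,f_m)\|_{L^p}\lesssim A(\sigma)\prod_{l=1}^m\|f_l\|_{L^{p_l}}$,
for $f_l\in C_0^\infty(\R^n)$, holds if $s>n\kappa$ and fails if $s<n\kappa$.
\end{thm}

\begin{proof}
Put $\xi_{m+1}=-(\xi_1+\dots+\xi_m)$ and let $l$ run from $1$ to $m+1$, the last index taking the
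role of the index $3$. Take $\phi$ supported in $\{|x|\le1/(10m)\}$, so that $\wh\phi>0$ for
$|\xi|\le2m$, and set
\[
\Phi=\prod_l\wh\phi(\xi_l),\qquad\Theta=\sum_{a<b}\wh\psi(\xi_a)\wh\psi(\xi_b).
\]
Lemma~\ref{decomp} holds with the same proof. Young's inequality for $m+1$ functions requires
$\sum_l1/b_l=m$, and $\sum_lr'/u_l'=r'(m-\gamma)$. So Lemma~\ref{local} holds for
$\gamma\ge m/r$. In Theorem~\ref{maximal} we choose $m/r\le\gamma<s/n$, which is possible because
$m/r$ and $\sum_l1/t_l-1$ are smaller than $\min(m,s/n)$. Each term of $\Theta$ then produces two
square functions and $m-1$ maximal functions. The sufficiency argument of Section~4 applies with
$W=\prod_{l=1}^mM_{t_l}f_l$, and the necessity argument applies with
$T_\sigma(f_1,\dots,f_m)=U_{R_{m+1}}(h^m)$.
\end{proof}

For $r=2$ and finite $p_l$, the estimate in Theorem~\ref{multi} is contained in \cite{LHH}. For
$p_1=\dots=p_m=2$ we have $\kappa=(m-1)/2$, and the estimate is due to Grafakos, He, Honz\'\i k
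and Park \cite{GHHP}. As in \cite{GN}, no assertion is made about the critical case $s=n\kappa$.

\begin{thebibliography}{99}

\bibitem{CT} A.~P. Calder\'on and A.~Torchinsky, \emph{Parabolic maximal functions associated with
a distribution, II}, Adv. Math. \textbf{24} (1977), 101--171.

\bibitem{CDY} M.~Cao, B.~Du, and K.~Yabuta, \emph{Multi-scale analysis for multilinear operators},
arXiv:2610.16088.

\bibitem{Cen} X.~Cen, \emph{Sharp characterizations of weak-type estimates and pointwise
convergence for multilinear rough singular integral operators}, arXiv:2612.45473.

\bibitem{CHLPZ} J.~Chen, D.~He, G.~Lu, B.~J. Park, and L.~Zhang, \emph{A sharp H\"ormander
estimate for multi-parameter and multi-linear Fourier multiplier operators}, arXiv:2306.08462.

\bibitem{CMS} R.~R. Coifman, Y.~Meyer, and E.~M. Stein, \emph{Some new function spaces and their
applications to harmonic analysis}, J. Funct. Anal. \textbf{62} (1985), 304--335.

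\bibitem{CDO} A.~Culiuc, F.~Di Plinio, and Y.~Ou, \emph{A sparse estimate for multisublinear forms
involving vector-valued maximal functions}, arXiv:1709.09647.

\bibitem{FS71} C.~Fefferman and E.~M. Stein, \emph{Some maximal inequalities}, Amer. J. Math.
\textbf{93} (1971), 107--115.

\bibitem{FS72} C.~Fefferman and E.~M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math.
\textbf{129} (1972), 137--193.

\bibitem{FJ} M.~Frazier and B.~Jawerth, \emph{A discrete transform and decompositions of
distribution spaces}, J. Funct. Anal. \textbf{93} (1990), 34--170.

\bibitem{Gr} L.~Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Springer, New York, 2014.

\bibitem{GHH} L.~Grafakos, D.~He, and P.~Honz\'\i k, \emph{The H\"ormander multiplier theorem, II:
The bilinear local $L^2$ case}, Math. Z. \textbf{289} (2018), 875--887.

\bibitem{GHHN} L.~Grafakos, D.~He, P.~Honz\'\i k, and H.~V. Nguyen, \emph{The H\"ormander
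multiplier theorem, I: The linear case}, Illinois J. Math. \textbf{61} (2017), 25--35.

\bibitem{GHHP} L.~Grafakos, D.~He, P.~Honz\'\i k, and B.~J. Park, \emph{Initial
$L^2\times\cdots\times L^2$ bounds for multilinear operators}, arXiv:2010.15312.

\bibitem{GN} L.~Grafakos and H.~V. Nguyen, \emph{The H\"ormander multiplier theorem, III: The
complete bilinear case via interpolation}, arXiv:1607.02617.

\bibitem{GS} L.~Grafakos and Z.~Si, \emph{The H\"ormander multiplier theorem for multilinear
operators}, J. Reine Angew. Math. \textbf{668} (2012), 133--147.

\bibitem{Hi} I.~I. Hirschman, Jr., \emph{On multiplier transformations}, Duke Math. J.
\textbf{26} (1959), 221--242.

\bibitem{Ho} L.~H\"ormander, \emph{Estimates for translation invariant operators in $L^p$ spaces},
Acta Math. \textbf{104} (1960), 93--139.

\bibitem{KMT} T.~Kato, A.~Miyachi, and N.~Tomita, \emph{Boundedness of bilinear
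pseudo-differential operators of $S_{0,0}$-type on $L^2\times L^2$}, arXiv:1901.07237.

\bibitem{LHH} J.~Lee, Y.~Heo, S.~Hong, J.~B. Lee, B.~J. Park, Y.~Park, and C.~W. Yang,
\emph{The H\"ormander multiplier theorem for $n$-linear operators}, Math. Ann. \textbf{381}
(2021), 499--555.

\bibitem{LN} E.~Lorist and Z.~Nieraeth, \emph{Sparse domination implies vector-valued sparse
domination}, arXiv:2003.02233.

\bibitem{MST} A.~Miyachi, N.~Shida, and N.~Tomita, \emph{Limited smoothness conditions with mixed
norms for bilinear Fourier multipliers}, arXiv:1912.06233.

\bibitem{MT} A.~Miyachi and N.~Tomita, \emph{Minimal smoothness conditions for bilinear Fourier
multipliers}, Rev. Mat. Iberoam. \textbf{29} (2013), 495--530.

\bibitem{To} N.~Tomita, \emph{A H\"ormander type multiplier theorem for multilinear operators},
J. Funct. Anal. \textbf{259} (2010), 2028--2044.

\bibitem{Tr} H.~Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, Basel, 1983.

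\end{thebibliography}

\end{document}
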